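# A Short Proof of 2NEXPTIME-completeness for Acyclic Subword Constraints with Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aiswarya, Mal and Saivasan proved that satisfiability of acyclic string constraints with subword ordering, shuffle and transducers is 2NEXPTIME-complete under context-free membership, and NEXPTIME-complete under regular membership. We give a simpler, self-contained proof of both results. For the lower bound, a grammar with one nonterminal and a family of two-state automata describe a square grid of doubly exponential side. Two subword comparisons then force the grid to hold a Turing machine computation. For the upper bound, we store a word and all its transductions as a single word, and apply one shrinking lemma to a smallest solution.

## 1 Introduction

Solving constraints over words is a classical problem in logic, with Makanin's algorithm for word equations as a landmark [9]. Program verification calls for further features. Transducers model the rewriting that web applications apply to their inputs [8], and context-free languages describe inputs that are themselves code. Both features easily lead to undecidability.

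Aiswarya, Mal and Saivasan found a decidable setting that admits both. Words are compared by the subword order, and the dependencies between variables must be acyclic. Satisfiability is then NEXPTIME-complete without transducers [1] and 2NEXPTIME-complete with them [2]. We reprove the latter theorem using only textbook facts about automata and Turing machines.

The hardness proof in [2] passes from Turing machines through two bounded versions of Post's correspondence problem. It counts with a pushdown automaton that runs a binary counter on its stack, while finite automata check a second counter written in the input. Two further pushdown automata apply the morphisms of the correspondence problem.

We reduce from Turing machines directly, with three variables and one counter. The counter holds the depth in a parse tree and forces the tree to be complete. Its highest bit changes halfway down, which cuts the yield into the rows of a square. Comparing the square with a shifted copy of itself verifies a computation. With a right-linear grammar, the same reduction settles the regular case.

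Our upper bound keeps the idea of [2]: pump down while protecting the positions that other variables need. We apply it to synchronised runs instead of input words. This removes the block decompositions, the annotated parse trees, the separate shortening of transducer runs and the sequence of intermediate assignments.

**Related work.** The proof in [2] is the closest work, and the only earlier proof known to us. Besides protected pumping, we take three devices from it: one automaton per bit of a height, transducers with empty output as regular tests, and exact lengths to turn the subword order into equality.

Distributing a memory over many automata goes back to Kozen [7], and combining bounded memory with a stack to Cook [5]; see [3] for a recent account. Naming an increment by the length of its carry is folklore, and a related construction appears in [4, Appendix B]. Matching a computation against its own shift is the idea behind the textbook undecidability proof for Post's problem [6]. Zetzsche [12] derives hardness of subword problems from succinct descriptions of long words. Treating runs as words follows Nivat [10], and marking positions for pumping follows Ogden [11].

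## 2 Preliminaries

**Subwords and shuffle.** We write $u\preceq v$ if deleting some positions of $v$ gives $u$. The set $\mathsf{Shuffle}(u_1,\dots,u_s)$ consists of all interleavings of $u_1,\dots,u_s$.

**Automata and transducers.** Finite automata (NFA) and pushdown automata (PDA) are nondeterministic, and each transition reads a letter or $\epsilon$. A transducer $T$ is an NFA whose transitions also carry output words. Its relation $R(T)$ consists of the input–output pairs of its accepting runs.

**Grammars.** A grammar is in Chomsky normal form (CNF) if its rules have the forms $X\to YZ$ and $X\to a$. We use the following standard facts [6].

- PDA and context-free grammars can be converted into each other in polynomial time.
- From either description of a language $L$, a CNF grammar for $L\setminus\{\epsilon\}$ can be computed in polynomial time.
- Membership can be tested in time polynomial in the description and the word.

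## 3 String constraints

**Definition 1** ([2]). A *string constraint* $C$ consists of an alphabet $\Sigma$, a finite set of variables, a PDA or NFA $\mathsf{Mem}(x)$ for each variable $x$, and finitely many *relational constraints*
$$x\preceq \mathsf{Shuffle}\big(T_1(y_1),\dots,T_s(y_s)\big).\tag{1}$$
Here the $T_j$ are transducers and the $y_j$ are variables. The list is written out in full and may contain repetitions.

An assignment $\sigma$ of words to variables *satisfies* $C$ if both of the following hold.

1. For every variable $x$, we have $\sigma(x)\in L(\mathsf{Mem}(x))$.
2. For every constraint (1), there are words $u_j$ with $(\sigma(y_j),u_j)\in R(T_j)$, and a word $v\in\mathsf{Shuffle}(u_1,\dots,u_s)$, such that $\sigma(x)\preceq v$.

When $s=1$ we write $x\preceq T(y)$, or just $x\preceq y$ if $T$ is the identity. We call $C$ *acyclic* if its variables can be ordered so that, in each constraint (1), $x$ comes strictly before every $y_j$. We call it *regular* if every $\mathsf{Mem}(x)$ is an NFA.

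**Theorem 2.** *Satisfiability of acyclic string constraints is 2NEXPTIME-complete.*

**Theorem 3.** *Satisfiability of acyclic regular string constraints is NEXPTIME-complete.*

Sections 4 and 5 prove the two bounds of Theorem 2. Section 6 adapts them to Theorem 3.

## 4 2NEXPTIME hardness

### 4.1 Computations as grids

Fix a nondeterministic Turing machine $M$ with one right-infinite tape, blank symbol $\square$, initial state $q_0$ and accepting state $q_f$. Let $\Delta$ be the disjoint union of its states and tape symbols. A configuration is a word over $\Delta$, with the state written just before the scanned cell.

A right move is a rewriting rule $qa\to bq'$. A left move gives a rule $cqa\to q'cb$ for each tape symbol $c$. We add the idle rule $q_f\to q_f$. For $u,v\in\Delta^*$, write $u\vdash v$ if one rule application turns $u$ into $v$. This relation preserves length.

Let $w$ be an input, and let $N$ exceed $|w|+2$ plus the time bound of $M$ on $w$. With a new letter $\#$, put
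$$\mathsf{Grid}_N=(\Delta^N\#)^N,\qquad E=q_0\,w\,\square^*\,\#\,(\Delta\cup\{\#\})^*\,q_f\,(\Delta\cup\{\#\})^*.$$
A grid belongs to $E$ when its first row is the initial configuration and a later row contains $q_f$.

Let $\mathsf{Shift}$ be the set of all pairs
$$(u_1\#\cdots u_k\#,\ \ v_1\#\cdots v_k\#)$$
with $k\ge1$, all $u_i,v_i\in\Delta^*$, and $u_i\vdash v_{i+1}$ for $1\le i<k$. A transducer depending only on $M$ recognises this relation. It first writes an arbitrary $v_1\#$. It then copies rows, applying one rule in each. Finally it reads one row without writing.

**Claim 4.** *$M$ accepts $w$ if and only if there is a pair $(g,g')\in\mathsf{Shift}$ with $g\in\mathsf{Grid}_N\cap E$ and $g\preceq g'$.*

*Proof.* Using blanks and the idle rule, an accepting computation can be written as $u_1\vdash\dots\vdash u_N$ with all $|u_i|=N$. Take $g=g'=u_1\#\cdots u_N\#$.

Conversely, write $g=u_1\#\cdots u_N\#$ and $g'=v_1\#\cdots v_N\#$. Both words have $N$ separators, so an embedding of $g$ in $g'$ sends the $i$th separator to the $i$th separator. Hence $u_{i+1}\preceq v_{i+1}$ for $1\le i<N$. Since $|v_{i+1}|=|u_i|=N=|u_{i+1}|$, we get $u_{i+1}=v_{i+1}$. Thus $u_1\vdash\dots\vdash u_N$. As $g\in E$, this computation starts in the initial configuration and reaches $q_f$. ∎

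### 4.2 Generating grids with one nonterminal

For $\ell\ge1$, let $\Sigma$ consist of $\Delta$, the letter $\#$, and brackets $\langle_i$ and $\rangle_i$ for $0\le i\le\ell$. Let $\pi$ be the morphism that erases the brackets.

For $0\le j<\ell$, the automaton $B_j$ has states $0$ and $1$. State $0$ is initial and both states are accepting. Its transitions on $\langle_i$ are as follows.

| $j<i$ | $j=i$ | $j>i$ |
|:---:|:---:|:---:|
| $1\to0$ | $0\to1$ | $0\to0$ and $1\to1$ |

The transitions on $\rangle_i$ are the same arrows reversed. All other letters loop at both states. Each $B_j$ is deterministic, with some transitions undefined.

We call the product of these automata the *counter*. Its state is a number $d<2^\ell$, whose bit of weight $2^j$ is held by $B_j$. Let $\tau(d)$ be the number of trailing ones of $d$, that is, the largest $i$ such that $2^i$ divides $d+1$. The table describes binary addition of $1$, so:

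> $(\ast)$ At value $d$, the counter can read $\langle_i$ exactly when $i=\tau(d)$. This leads to $d+1 \bmod 2^\ell$, from where $\rangle_i$ leads back to $d$.

Given $n\ge1$, take $\ell=n+1$ and let $G$ be the grammar
$$
\begin{aligned}
S&\to \langle_i\ S\,S\ \rangle_i &&(0\le i<n),\\
S&\to \langle_n\ S\,\#\,S\,\#\ \rangle_n,\\
S&\to \langle_{n+1}\ a\,b\ \rangle_{n+1} &&(a,b\in\Delta).
\end{aligned}
$$
Put $W=L(G)\cap\bigcap_{j<\ell}L(B_j)$.

**Claim 5.** *For $N=2^{2^n}$, we have $\pi(W)=\mathsf{Grid}_N$.*

*Proof.* Put $D=2^n$. For $0\le d<2D$, let $W_d$ be the set of words of $L(G)$ that the counter can read from value $d$. Thus $W=W_0$. We show by downward induction on $d$ that these words return the counter to $d$, and that
$$
W_d=\begin{cases}
\langle_{n+1}\ \Delta^2\ \rangle_{n+1} & \text{if } d=2D-1,\\
\langle_n\ W_{d+1}\,\#\,W_{d+1}\,\#\ \rangle_n & \text{if } d=D-1,\\
\langle_{\tau(d)}\ W_{d+1}\,W_{d+1}\ \rangle_{\tau(d)} & \text{otherwise.}
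\end{cases}
$$
The three cases correspond to $\tau(d)=n+1$, $\tau(d)=n$ and $\tau(d)<n$. By $(\ast)$, the first rule of a derivation must have bracket index $\tau(d)$, and the first case follows at once.

In the other two cases, the opening bracket leads to $d+1$. The word derived from the first $S$ can then be read exactly when it lies in $W_{d+1}$, and by induction it returns the counter to $d+1$. The same then holds for the second $S$. The closing bracket restores $d$, completing the induction.

Now erase the brackets. Starting from $\pi(W_{2D-1})=\Delta^2$, the next $D-1$ levels each square the language, so $\pi(W_D)=\Delta^{2^D}=\Delta^N$. Hence $\pi(W_{D-1})=(\Delta^N\#)^2$. Another $D-1$ squarings give $\pi(W_0)=(\Delta^N\#)^N$. ∎

### 4.3 The reduction

Take a language in 2NEXPTIME, and let $M$ accept it in doubly exponential time. Given $w$, choose $n$ polynomial in $|w|$ so that $N=2^{2^n}$ is large enough for Section 4.1.

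Take a transducer for $\mathsf{Shift}$ that writes at most one letter per transition. At every state, add loops that read any bracket without writing, and loops that write any bracket without reading. The resulting transducer $T$ satisfies
$$(\alpha,\beta)\in R(T)\iff(\pi(\alpha),\pi(\beta))\in\mathsf{Shift}.$$
Similarly, adding bracket loops to an NFA for $E$ gives an NFA $A_E$ for $\pi^{-1}(E)$. For any NFA $A$, let $F_A$ be the transducer that runs $A$ and writes nothing.

The constraint $C_w$ has variables $z,x,y$. Both $\mathsf{Mem}(x)$ and $\mathsf{Mem}(y)$ recognise $L(G)$, and $\mathsf{Mem}(z)$ recognises $\{\epsilon\}$. The relational constraints are
$$z\preceq F_A(x),\qquad z\preceq F_A(y)\qquad\text{for } A\in\{B_0,\dots,B_{\ell-1},A_E\},\tag{2}$$
$$x\preceq y,\qquad x\preceq T(y).\tag{3}$$
The order $z,x,y$ shows that $C_w$ is acyclic, and it is computable in polynomial time. The membership constraints and (2) say precisely that $z$ is empty and that $x$ and $y$ take values in $W\cap\pi^{-1}(E)$.

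**Claim 6.** *$C_w$ is satisfiable if and only if $M$ accepts $w$.*

*Proof.* Let $\sigma$ satisfy $C_w$. By Claim 5, both $\pi(\sigma(x))$ and $\pi(\sigma(y))$ lie in $\mathsf{Grid}_N\cap E$, so they have the same length. Since $\pi$ preserves $\preceq$, the constraint $x\preceq y$ makes them the same word $g$. The constraint $x\preceq T(y)$ then gives a word $g'$ with $(g,g')\in\mathsf{Shift}$ and $g\preceq g'$. By Claim 4, $M$ accepts $w$.

Conversely, suppose $M$ accepts $w$. The proof of Claim 4 gives $g\in\mathsf{Grid}_N\cap E$ with $(g,g)\in\mathsf{Shift}$. By Claim 5, some $\alpha\in W$ has $\pi(\alpha)=g$. Then $(\alpha,\alpha)\in R(T)$, so assigning $\alpha$ to $x$ and $y$, and $\epsilon$ to $z$, satisfies $C_w$. ∎

This proves the lower bound of Theorem 2.

## 5 Membership in 2NEXPTIME

Let $C$ be acyclic, with $k$ variables. Suppose each variable occurs at most $m$ times on right-hand sides. Add an idle loop, which reads and writes $\epsilon$, to every state of every transducer. This does not change their relations.

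**Traces.** Fix a variable $y$. Let $o$ range over its occurrences on right-hand sides, and let $T_o$ be the transducer applied at $o$. A *step* of $y$ is a tuple $(a,(e_o)_o)$, where $a\in\Sigma\cup\{\epsilon\}$ and each $e_o$ is a transition of $T_o$ reading $a$.

We regard steps as letters. The morphism $\mathsf{in}$ sends a step to $a$, and the morphism $\mathsf{out}_o$ sends it to the output of $e_o$. A word $\rho$ of steps is a *trace* of $y$ if $\mathsf{in}(\rho)\in L(\mathsf{Mem}(y))$ and, for each $o$, its $o$-components form an accepting run of $T_o$.

The set $L_y$ of traces is recognised by the product of $\mathsf{Mem}(y)$ with the transducers $T_o$. On a step $(a,(e_o)_o)$, this product takes all the transitions $e_o$ and feeds $a$ to $\mathsf{Mem}(y)$. It can be built in time $2^{\mathrm{poly}(|C|)}$. It is a PDA, and it is an NFA if $\mathsf{Mem}(y)$ is one.

A *solution* is a choice of traces $\rho_y\in L_y$, one for each variable, such that every constraint (1), with occurrences $o_1,\dots,o_s$, admits a word $v$ satisfying
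$$\mathsf{in}(\rho_x)\preceq v\in\mathsf{Shuffle}\big(\mathsf{out}_{o_1}(\rho_{y_1}),\dots,\mathsf{out}_{o_s}(\rho_{y_s})\big).\tag{4}$$
A solution gives the satisfying assignment $y\mapsto\mathsf{in}(\rho_y)$. Conversely, accepting runs on a common input can be padded with idle loops so that they read each letter simultaneously. Hence $C$ is satisfiable exactly when it has a solution.

**Small solutions.** Call a language $L$ *$K$-shrinkable* if the following holds for all $r\ge0$. Whenever $r$ positions of a word of $L$ are marked, one can delete unmarked positions to obtain a word of $L$ of length at most $K(r+1)$.

**Lemma 7** (Small model property). *If $C$ is satisfiable and every $L_y$ is $K$-shrinkable, where $K\ge1$, then $C$ has a solution whose traces have length at most $(K(m+1))^k$.*

*Proof.* Take a solution of least total length, and put $b=K(m+1)$. We show by induction that the $i$th variable $y$ in the acyclic order has $|\rho_y|\le b^i$.

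At most $m$ constraints have $y$ on the right. For each of them, fix an interleaving $v$ and an embedding as in (4). The left-hand variable precedes $y$, so the embedding uses at most $b^{i-1}$ positions of $v$. Each position of $v$ is written by one step of one trace. Mark the steps of $\rho_y$ that write a used position. There are at most $mb^{i-1}$ marks in total. Deleting unmarked steps therefore gives a trace $\rho'_y\in L_y$ with
$$|\rho'_y|\le K(mb^{i-1}+1)\le b^i.$$

Replacing $\rho_y$ by $\rho'_y$ again gives a solution. Constraints with $y$ on the left still hold, because $\mathsf{in}(\rho'_y)\preceq\mathsf{in}(\rho_y)$. For a constraint with $y$ on the right, remove from $v$ the positions written by deleted steps. What remains is an interleaving of the new outputs, and it contains every position used by the embedding.

By minimality, $|\rho_y|\le|\rho'_y|\le b^i$. ∎

**Shrinking context-free languages.** It remains to find $K$.

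**Lemma 8.** *If $L\setminus\{\epsilon\}$ has a CNF grammar with $h$ nonterminals, then $L$ is $4^h$-shrinkable.*

*Proof.* The empty word needs no shrinking. Given a nonempty word of $L$ with $r$ marks, take a shortest nonempty word of $L$ obtainable from it by deleting unmarked positions. View a parse tree of this word as a binary tree labelled by nonterminals, with one leaf per position.

Let $\mu(v)$ be the set of marked leaves in the subtree of a node $v$. Two nodes on one branch cannot have both the same label and the same set $\mu$. Otherwise, replacing the upper subtree by the lower one would shorten the word without losing a mark.

Call $v$ *blank* if $\mu(v)=\emptyset$. Every branch of a blank node's subtree has at most $h$ nodes, so this subtree has at most $2^{h-1}$ leaves. This settles the case $r=0$.

Suppose $r\ge1$. The nonempty sets $\mu(v)$ are pairwise nested or disjoint subsets of an $r$-element set, so there are fewer than $2r$ of them. Nodes with the same nonempty set lie on one branch, so at most $h$ nodes share it. Hence fewer than $2rh$ nodes are not blank.

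Charge each leaf to its lowest non-blank ancestor, possibly itself. A non-blank node is a leaf or has at most one blank child, so it is charged at most $2^{h-1}$ times. The word therefore has length at most $2rh\cdot2^{h-1}\le 4^h r$. ∎

**The algorithm.** Each $L_y\setminus\{\epsilon\}$ has a CNF grammar of size $2^{\mathrm{poly}(|C|)}$. By Lemmas 7 and 8, a satisfiable $C$ has a solution with traces of length at most $2^{2^{\mathrm{poly}(|C|)}}$. Their outputs are longer by at most a factor $|C|$.

Guess such traces and test their membership in the languages $L_y$. For each constraint, guess how the outputs interleave and check the subword relation in (4). This takes doubly exponential time and completes the proof of Theorem 2. ∎

## 6 NEXPTIME-completeness for regular constraints

**Upper bound.** The language of an NFA with $K$ states is $K$-shrinkable. To see this, take a shortest accepted word that retains the $r$ marks, and fix an accepting run on it. Associate with each prefix the state reached and the number of marks seen. These pairs are distinct, since a repetition would let us delete an unmarked factor. So the word has length less than $K(r+1)$.

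For regular $C$, we can therefore apply Lemma 7 with $K=2^{\mathrm{poly}(|C|)}$. The traces have exponential length, and the algorithm of Section 5 runs in exponential time.

**Lower bound.** Let $M$ run in exponential time, and choose $n\ge1$ polynomial in $|w|$ so that $N=2^n$ is large enough for Section 4.1. Take $\ell=2n$, and replace $G$ by the following right-linear grammar, where $a$ ranges over $\Delta$:
$$
\begin{aligned}
S&\to\langle_i\ a\,S &&(0\le i<n),\\
S&\to\langle_i\ a\,\#\,S &&(n\le i<2n),\\
S&\to\langle_{2n}\ a\,\#.
\end{aligned}
$$
Its language has an NFA of polynomial size.

By $(\ast)$, the counter accepts a derived word exactly when the successive rules have indices $\tau(0),\tau(1),\dots,\tau(N^2-1)$. Each rule contributes an arbitrary letter of $\Delta$. The rule used at value $d$ adds $\#$ exactly when $\tau(d)\ge n$, that is, when $N$ divides $d+1$. Thus again $\pi(W)=\mathsf{Grid}_N$.

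This equality is the only property of $W$ used in Claim 6. The reduction of Section 4.3 therefore proves NEXPTIME-hardness, and Theorem 3 follows. ∎

## 7 Discussion

### 7.1 Long shortest words and the alphabet

Claim 5 with $|\Delta|=1$ gives a PDA of size $O(n)$ and $n+1$ two-state automata with a nonempty intersection. Every word in this intersection has exactly $2^{2^n}$ occurrences of $\#$. This recovers the doubly exponential lower bound on shortest words from [2], here over an alphabet of size $O(n)$.

The hardness results do not depend on a growing alphabet. Spell $\langle_i$ as $\mathtt{1}^i\langle$ and $\rangle_i$ as $\mathtt{1}^i\rangle$, using three new letters. Each $B_j$ can decode these with $O(n)$ states. Let $\pi$ erase the three letters, and give $T$ and $A_E$ their loops on them. The proofs are unchanged, and the alphabet now depends only on $M$.

### 7.2 Concatenation in place of shuffle

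Every right-hand side in (2) and (3) has a single term. Both lower bounds thus hold with three variables and with neither shuffle nor concatenation. The proof of Lemma 7 also applies verbatim when $v$ must be the concatenation of the outputs. Theorems 2 and 3 therefore hold for that variant as well.

## 8 Conclusions

Both completeness theorems of [2] follow from one reduction and one small model lemma. The extra exponential in the context-free case has the same source in both directions. Exponentially many counter values or product states limit the length of a path in an automaton, but only the depth of a tree in a grammar.

## References

1. C. Aiswarya, S. Mal and P. Saivasan. On the satisfiability of context-free string constraints with subword-ordering. *LICS 2022*, 6:1–6:13.
2. C. Aiswarya, S. Mal and P. Saivasan. Satisfiability of context-free string constraints with subword-ordering and transducers. *STACS 2024*, LIPIcs 289, 5:1–5:20. Full version: arXiv:2401.07996.
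3. A. R. Balasubramanian, D. Chistikov and R. Majumdar. Pushdown model checking above the cubic bottleneck. *LICS 2025*. Extended version: arXiv:2608.24601.
4. J. Cai and R. Frongillo. Computational complexity of problems for deterministic presentations of sofic shifts. arXiv:2112.03484.
5. S. A. Cook. Characterizations of pushdown machines in terms of time-bounded computers. *Journal of the ACM* 18(1), 1971.
6. J. E. Hopcroft and J. D. Ullman. *Introduction to Automata Theory, Languages, and Computation*. Addison-Wesley, 1979.
7. D. Kozen. Lower bounds for natural proof systems. *FOCS 1977*.
8. A. W. Lin and P. Barceló. String solving with word equations and transducers: towards a logic for analysing mutation XSS. *POPL 2016*. arXiv:1511.01633.
9. G. S. Makanin. The problem of solvability of equations in a free semigroup. *Matematicheskii Sbornik* 103, 1977.
10. M. Nivat. Transductions des langages de Chomsky. *Annales de l'Institut Fourier* 18(1), 1968.
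11. W. Ogden. A helpful result for proving inherent ambiguity. *Mathematical Systems Theory* 2, 1968.
12. G. Zetzsche. The complexity of downward closure comparisons. *ICALP 2016*. arXiv:1605.03149.
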